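# Uniform Boundary Estimates and a Half-Space Liouville Theorem for the Monge–Ampère Equation with Periodic Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study boundary regularity in the homogenization of the Dirichlet problem for $\det D^2u_\varepsilon=f(x,x/\varepsilon)\mu_\varepsilon$, where $\mu_\varepsilon$ is an arbitrary $\varepsilon$-periodic measure. Under the hypotheses of Trudinger and Wang on the domain and the data, we prove a global pointwise $C^{2,\alpha}$ estimate with an error $O(\varepsilon^2)$, which is optimal. For Hölder densities it yields a bound on $D^2u_\varepsilon$ up to the boundary, uniformly in $\varepsilon$. We also classify the solutions of quadratic growth in a half-space with quadratic boundary values, for every periodic measure and every direction of the half-space. The main estimate uses neither correctors nor a Harnack inequality.

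## 1 Introduction and main results

Caffarelli and Li [6] proved that an entire convex solution of $\det D^2u=f$, with $f$ positive, periodic and Hölder continuous, is the sum of a quadratic polynomial and a periodic function. Li and Lu [14] removed the continuity of $f$, and Jin, Li, Tran and Tu [12] allowed any nonzero periodic measure. These theorems rest on interior estimates. Here we prove the corresponding boundary estimates and the corresponding theorem in a half-space.

Let $n\ge2$. We consider convex Aleksandrov solutions of
$$
(\mathrm D_\varepsilon)\qquad \det D^2u_\varepsilon=f(x,x/\varepsilon)\,\mu_\varepsilon\ \text{ in }\Omega,\qquad u_\varepsilon=g\ \text{ on }\partial\Omega .
$$
Here $0<\varepsilon\le1$, $\mu_\varepsilon(E)=\varepsilon^n\mu(E/\varepsilon)$, and
$$
\mu\ \text{ is a nonnegative $\mathbb Z^n$-periodic measure with }\ \mu([0,1)^n)=1. \tag{1.1}
$$
The measure may vanish on open sets and may have atoms. The function $f$ is continuous, is $\mathbb Z^n$-periodic in its second variable, and for some $\lambda,\alpha\in(0,1)$ satisfies
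$$
\lambda\le f\le\lambda^{-1},\qquad |f(x,y)-f(\tilde x,y)|\le\lambda^{-1}|x-\tilde x|^\alpha. \tag{1.2}
$$
The homogenized solution $u_0$ solves the same problem with right-hand side $\bar f(x)=\int_{[0,1)^n}f(x,y)\,d\mu(y)$.

**Theorem 1.1.** *Let $\Omega$ be a bounded uniformly convex $C^3$ domain and $g\in C^3(\overline\Omega)$. Assume (1.1) and (1.2).*

*(i) For every $x_0\in\overline\Omega$ there is a quadratic polynomial $P$, with coefficients bounded by $C$ and with $D^2P\ge C^{-1}I$, such that*
$$
|u_\varepsilon(x)-P(x)|\le C\big(|x-x_0|^{2+\alpha}+\varepsilon^2\big)\qquad\text{for all }x\in\overline\Omega. \tag{1.3}
$$

*(ii) If $\mu$ is Lebesgue measure and also $|f(x,y)-f(x,\tilde y)|\le\lambda^{-1}|y-\tilde y|^\alpha$, then*
$$
C^{-1}I\le D^2u_\varepsilon\le CI\qquad\text{in }\overline\Omega. \tag{1.4}
$$

*The constant $C$ depends only on $n,\alpha,\lambda,\Omega$ and $\|g\|_{C^3}$. It does not depend on $\varepsilon$ or $\mu$.*

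Both estimates are optimal. Rescaling by $\varepsilon$ shows that the term $\varepsilon^2$ in (1.3) cannot be $o(\varepsilon^2)$, unless $f(x_0,\cdot)\mu$ is a multiple of Lebesgue measure. In (1.4), no uniform modulus of continuity is possible when $\det D^2u_\varepsilon$ oscillates. The assumptions on $\Omega$, $g$ and the slow variable are those of the global Schauder estimate without oscillation [17].

Uniform estimates in periodic homogenization go back to Avellaneda and Lin [1, 2], who treated linear equations. For the Monge–Ampère equation, an algebraic rate for $u_\varepsilon-u_0$ was proved in [6] and extended to measures in [12]. The latter paper also gives an interior quadratic approximation, with an additional error $\eta|x-x_0|^2$ and a constant depending on $\eta$. More recently, a linear rate for nondegenerate densities was obtained in [7], and optimal rates for general periodic measures in [13].

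Whenever $u_\varepsilon-u_0=O(\varepsilon^2)$, estimate (1.3) follows from Taylor's formula. Under (1.2), however, no uniform rate better than $\varepsilon^\alpha$ holds. To see this, take $\mu=\sum_{k\in\mathbb Z^n}\delta_k$ and a smooth periodic $h\ge0$ that vanishes exactly on $\mathbb Z^n$. Replacing $f=1$ by the function $1+\varepsilon^\alpha h(x/\varepsilon)$ of the slow variable leaves $u_\varepsilon$ unchanged and moves $u_0$ by an amount of order $\varepsilon^\alpha$. We therefore derive Theorem 1.1 from a local estimate that does not involve $u_0$.

Call a measure *periodic at scale $\varepsilon$* if it is invariant under a lattice that has a fundamental parallelepiped of diameter at most $\varepsilon$. Let $O$ be one of the following two domains.

- *Interior case:* $O=B_1$.
- *Boundary case:* $O=B_1\cap\{x_n>\varphi(x')\}$. Here $\varphi\ge0$ is convex, and $|\varphi-q|\le\eta|x'|^{2+\alpha}$ for a quadratic form $q$ with $0\le q\le\eta|x'|^2$.

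**Theorem 1.2 (Local estimates).** *Given $\Lambda\ge1$, there are $\eta_0,C>0$, depending only on $n,\alpha,\Lambda$, with the following property. Let $0<\eta\le\eta_0$ and $\varepsilon>0$. Let $P_0$ be a quadratic polynomial with $\Lambda^{-1}I\le D^2P_0\le\Lambda I$. Let $\nu\ge0$ be periodic at scale $\varepsilon$, with mean density $\det D^2P_0$. Suppose that $u\in C(\overline O)$ is convex,*
$$
|\det D^2u-\nu|\le\eta|x|^\alpha\nu\quad\text{and}\quad|u-P_0|\le\eta\qquad\text{in }O,
$$
*and, in the boundary case, $|u-P_0|\le\eta|x|^{2+\alpha}$ on $\partial O\cap B_1$. Then there is a quadratic polynomial $P$ such that*
$$
|u-P|\le C\big(\eta|x|^{2+\alpha}+\varepsilon^2\big)\qquad\text{in }O. \tag{1.5}
$$
*Moreover, $\det D^2P=\det D^2P_0$, $\ (2\Lambda)^{-1}I\le D^2P\le2\Lambda I$, and $|P-P_0|\le C\eta$ in $B_1$. In the boundary case, $|u-P|\le4\eta|x|^{2+\alpha}$ on $\partial O\cap B_1$.*

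The optimal error in (1.5) is what gives the next theorem. Let $H$ be any open half-space, and let $p$ be a quadratic polynomial on $\partial H$ with positive definite Hessian. Consider
$$
\det D^2u=\mu\ \text{ in }H,\qquad u=p\ \text{ on }\partial H,\qquad u\in C(\overline H)\text{ convex}. \tag{1.6}
$$
Let $\mathcal Q$ be the $n$-parameter family of convex quadratic polynomials $Q$ with $\det D^2Q=1$ and $Q=p$ on $\partial H$.

**Theorem 1.3 (Liouville theorem).** *Assume (1.1). For each $Q\in\mathcal Q$, problem (1.6) has exactly one solution such that $u-Q$ is bounded. Every solution of (1.6) with $u\le C(1+|x|^2)$ is one of these.*

For Lebesgue measure this is Savin's theorem [16], and compactly supported perturbations were treated in [11]. A growth condition is needed even then; see [11, Remark 1.2]. No arithmetic condition on the normal of $H$ is imposed.

We now describe the proof. Suppose that $u=\frac12|x|^2+w$, with $|w|\le\delta^2$ and $\varepsilon\ll\delta\ll1$. The main step is to show that $w$ is within $o(\delta^2)$ of a harmonic function. This is not a linearization in $C^2$, because $D^2w$ is only a measure and is not small.

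We write the equation as
$$
\Delta w=\operatorname{div}\operatorname{div}R+(\det D^2u-1),
$$
where $R$ is at least quadratic in $w$. For $n=2$ this is the very weak form of the Hessian [10]. A blow-up argument shows that the averages of $R$ on balls of radius $\delta$ are $o(\delta^2)$. That is not enough, since $w$ is a singular integral of $R$ and a factor $|\log\delta|$ would be lost. We remove the logarithm by showing that the averages of $R$ on larger balls are almost constant.

For this we compare $u$ with its lattice translates, as in [6]. Their difference has small energy for a possibly degenerate linearized operator. An integration by parts device of Błocki [3] converts this into control of $R$. The iteration that follows is the usual improvement of flatness [5, 15]. Harmonic approximation in weak norms plays a similar role in optimal transport [9].

Section 2 contains notation and known results, and Section 3 proves the harmonic approximation. Theorems 1.2 and 1.1(i) are proved in Section 4, Theorem 1.1(ii) in Section 5, and Theorem 1.3 in Section 6.

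## 2 Preliminaries

### 2.1 Notation

- $\mathcal Mu$ is the Monge–Ampère measure of a convex function $u$.
- $a\odot b=\frac12(a\otimes b+b\otimes a)$, and $A:B=\sum A_{ij}B_{ij}$.
- $\theta\ge0$ is a fixed smooth radial function supported in $B_1$ with $\int\theta=1$, and $\theta_r=r^{-n}\theta(\cdot/r)$.
- $X\lesssim Y$ means $X\le CY$. In Section 3, this constant depends only on $n$.

### 2.2 Mixed discriminants and their properties

Let $\mathcal D(A_1,\dots,A_n)$ be the symmetric multilinear form on symmetric matrices with $\mathcal D(A,\dots,A)=\det A$. We write $A[j]$ for $j$ copies of $A$. On nonnegative matrices, $\mathcal D$ is nonnegative and nondecreasing in each entry. In particular, if $T$ is a list of $n-1$ nonnegative matrices, then
$$
\mathcal D(a\odot b,T)^2\le\mathcal D(a\otimes a,T)\,\mathcal D(b\otimes b,T). \tag{2.1}
$$

Suppose that $T$ is a list of $n-1$ Hessians of smooth functions. Then the symmetric matrix field $S$ defined by $S:B=\mathcal D(B,T)$ is divergence free, since it is a polarization of the cofactor matrix. Hence
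$$
\int G\,\mathcal D(D^2a,T)=-\int\mathcal D(\nabla G\odot\nabla a,T) \tag{2.2}
$$
whenever $G$, or an entry of $T$, has compact support. For $\xi\in C_c^\infty$ it follows that
$$
\int\xi\,\mathcal D(\nabla a\otimes\nabla a,T)=\frac12\int a^2\,\mathcal D(D^2\xi,T)-\int\xi a\,\mathcal D(D^2a,T). \tag{2.3}
$$

**Lemma 2.1.** *If $T$ is a list of $n-2$ Hessians and $\xi\in C_c^\infty$, then*
$$
\int\xi\,\mathcal D(\nabla a\otimes\nabla a,D^2b,T)=\int\xi\,\mathcal D(\nabla a\odot\nabla b,D^2a,T)+\int a\,\mathcal D(\nabla\xi\odot\nabla b,D^2a,T)-\int a\,\mathcal D(\nabla a\odot\nabla b,D^2\xi,T).
$$

*Proof.* Apply (2.3) to the list $(D^2b,T)$. In each of the two resulting terms, remove one derivative from $b$ by (2.2). ∎

### 2.3 Periodic measures

**Lemma 2.2.** *Let $\nu\ge0$ be periodic at scale $\varepsilon$, with mean density $1$. Then $\nu(B(x,r))\lesssim r^n$ for $r\ge\varepsilon$. For $G\in C_c^3(\mathbb R^n)$,*
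$$
\Big|\int G\,d(\nu-dx)\Big|\lesssim\varepsilon^3\int\sup_{B(x,4\varepsilon)}|D^3G|\,dx.
$$

*Proof.* The first claim follows by counting cells. Let $Y$ be a cell with a vertex at $0$, and put $\mathcal AG(x)=|Y|^{-1}\int_YG(x+y)\,dy$. Since $\nu(z-Y)=|Y|$ for every $z$, the measure $\nu-dx$ annihilates every function of the form $\mathcal AG$. We may therefore replace $G$ by $(I-\mathcal A)^3G$. This function is bounded at $x$ by $\varepsilon^3\sup_{B(x,3\varepsilon)}|D^3G|$, and the first claim finishes the proof. ∎

### 2.4 Classical theory

We use the comparison principle, and the weak continuity of $\mathcal Mu$ under locally uniform convergence. On a strictly convex domain with fixed continuous boundary data, the Dirichlet problem is uniquely solvable for finite measures. Its solutions converge uniformly when the measures converge weakly with bounded mass. We also use Aleksandrov's estimate: if $v$ is convex on a bounded convex set $O$ and $v\ge0$ on $\partial O$, then
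$$
v(x)\ge-C\big[(\operatorname{diam}O)^{n-1}\operatorname{dist}(x,\partial O)\,\mathcal Mv(O)\big]^{1/n}. \tag{2.4}
$$
See [8] for these facts. We need five further results.

**(A)** An entire convex solution of $\mathcal Mv=dx$ is quadratic (Jörgens, Calabi, Pogorelov; see [8]). So is a solution in a half-space whose boundary values are a positive definite quadratic form and which satisfies $c|x|^2\le v\le C|x|^2$ ([16]; see also [11, Corollary 1.3]).

**(B)** Let $\det D^2v=h$, with $\lambda\le h\le\lambda^{-1}$. If the contact set of $v$ with a supporting plane is not a point, it has no extreme point inside the domain [4]. If $h\in C^\alpha$, then $D^2v$ is bounded at the center of any compactly contained section, in terms of $\lambda$, $\|h\|_{C^\alpha}$ and the shape and height of the section [5].

**(C)** For $\Omega$ and $g$ as in Theorem 1.1 and $\lambda\le h\in C^\alpha(\overline\Omega)$, the solution of $\det D^2v=h$, $v|_{\partial\Omega}=g$, is bounded in $C^{2,\alpha}(\overline\Omega)$ in terms of the data [17].

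**(D)** Let $O$ be convex with $B(\rho e_n,\rho)\subset O\subset B_{1/\rho}\cap\{x_n>0\}$, and let $\det D^2v=h$ in $O$, with $\lambda\le h\le\lambda^{-1}$. Suppose that the tangent plane of $v$ at $0$ is zero and that $\rho|x|^2\le v\le\rho^{-1}|x|^2$ on $\partial O\cap\{x_n\le\rho\}$. Suppose also that $h$ is $C^\alpha$ at $0$, and that $\partial O$ and $v|_{\partial O}$ are $C^{2,\alpha}$ at $0$. Then $|v-P|\le C|x|^{2+\alpha}$ near $0$, for a convex quadratic polynomial $P$ with coefficients bounded by $C$ and $\det D^2P=h(0)$. The constants depend only on the stated bounds [15, Theorem 1.1 and Section 7].

**(E)** Under (1.1), for each convex quadratic $Q$ with $\det D^2Q=1$ there is a continuous periodic $\chi$ such that $Q+\chi$ is convex and $\mathcal M(Q+\chi)=\mu$ [12, Theorem 1.1]. This is used only for existence and uniqueness in Theorem 1.3.

## 3 Harmonic approximation

**Theorem 3.1.** *Given $\Lambda\ge1$, there are $c,C>0$ such that for every $\kappa>0$ there is $\gamma\in(0,1)$ with the following property. Let $0<\delta\le\gamma$. Let $P$ be a quadratic polynomial with $\Lambda^{-1}I\le D^2P\le\Lambda I$. Let $\nu\ge0$ be periodic at scale $\gamma\delta$, with mean density $\det D^2P$. Let $O$ be open and convex, and let $u\in C(\overline O)$ be convex with*
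$$
|\mathcal Mu-\nu|\le\gamma\delta^2\nu,\qquad|u-P|\le\delta^2\qquad\text{in }O.
$$
*Assume either that $O=B_1$, or that*
$$
B_1\cap\{x_n>\gamma\delta^2\}\subset O\subset B_1\cap\{x_n>0\},\qquad|u-P|\le\gamma\delta^2\ \text{ on }\partial O\cap B_1.
$$
*Then there is a solution $v$ of $(D^2P)^{-1}:D^2v=0$ in $B_c$, with $|v|\le C\delta^2$, such that*
$$
|u-P-v|\le\kappa\delta^2\qquad\text{in }O\cap B_c .
$$
*In the second (boundary) case, $v=0$ on $\{x_n=0\}$.*

Make a linear change of variables that preserves $\{x_n>0\}$, restrict to a smaller ball, and subtract an affine function. We may then assume that $P=\frac12|x|^2$; this changes $\delta$ and $\gamma$ only by bounded factors.

Put $w=u-P$, and let $\Gamma$ be the lattice of $\nu$. Let $\omega\le2$ be the least number such that
$$
\operatorname*{osc}_{O\cap B(x,100\delta)}w\le\omega\delta^2\qquad\text{for all }x\in B_{3/4} \tag{3.1}
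$$
and, in the boundary case,
$$
|w|\le\omega\delta^2\qquad\text{in }O\cap B_{3/4}\cap\{x_n\le100\delta\}. \tag{3.2}
$$

**Lemma 3.2.** *As $\gamma\to0$, $\omega\to0$ uniformly over all data satisfying the hypotheses.*

*Proof.* In the boundary case we first show that
$$
|w(x)|\lesssim\delta^2\big(\gamma+(x_n/\delta)^{1/n}\big)\qquad\text{for }x\in O\cap B_{7/8},\ x_n\le\delta. \tag{3.3}
$$
Let $z\in\partial O$ lie vertically below $x$. The convexity of $u$ on the segment $[z,z+\delta e_n]$ gives $w(x)\le\gamma\delta^2+2x_n\delta$. Next, let $\ell$ be the tangent plane of $P$ at $z$. On the boundary of $O\cap B(z,2\delta)$ we have $u\ge\ell-\gamma\delta^2$, and this set has $\mathcal Mu$-measure $\lesssim\delta^n$. So (2.4) gives the lower bound in (3.3).

Now take any sequence of data with $\gamma_j\to0$, and points $x_j\in B_{3/4}$. Set $W_j(y)=\delta_j^{-2}w_j(x_j+\delta_jy)$. Then $|W_j|\le1$, the function $\frac12|y|^2+W_j$ is convex, and its Monge–Ampère measure tends weakly to $dy$.

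Along a subsequence, the rescaled domains tend to $\mathbb R^n$ or to a half-space, and $W_j\to W$ locally uniformly, with $\mathcal M(\frac12|y|^2+W)=dy$. In the half-space case, (3.3) shows that the convergence is uniform up to the boundary and that $W$ vanishes there.

In $\mathbb R^n$, $W$ is constant by (A). In the half-space, which we may take to be $\{y_n>0\}$, fix a point $\bar y$ and put
$$
b(y)=L^{-2}\big(|y'-\bar y'|^2-ny_n^2\big)+(n+1)L^{-1}y_n .
$$
Then $b\ge|W|$ on the boundary of the cylinder $\{|y'-\bar y'|<L,\ 0<y_n<L\}$. Also $\det(I\pm D^2b)=1\mp2L^{-2}+O(L^{-4})$. For large $L$, comparison gives $|W(\bar y)|\le b(\bar y)$. Letting $L\to\infty$, we obtain $W=0$. The lemma follows. ∎

Let $O'=\{x\in O:\operatorname{dist}(x,\partial O)>4\delta\}$. In the next two proofs we replace $w$ by $w*\theta_\sigma$ and $u$ by the smooth convex function $P+w*\theta_\sigma$, where $\sigma<\delta$. We keep the same notation, and let $\sigma\to0$ at the end.

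Convexity and $|w|\le\delta^2$ imply that, for $x\in O'$,
$$
|\nabla w|\le3\delta\ \text{ in }B(x,2\delta),\qquad\int_{B(x,2\delta)}\det(I+D^2u)\lesssim\delta^n. \tag{3.4}
$$
The second bound holds because the integral is the volume of the image of $B(x,2\delta)$ under $y\mapsto y+\nabla u(y)$.

**Lemma 3.3.** *There is a measure $R$ on $O'$, with values in the symmetric matrices, such that*
$$
\int\psi\,d(\mathcal Mu-dx)=\int w\,\Delta\psi-\int D^2\psi:dR\qquad\text{for }\psi\in C_c^\infty(O'), \tag{3.5}
$$
$$
|R|(B(x,\delta))\lesssim\omega\delta^{n+2}\qquad\text{if }x\in B_{3/4}\text{ and }B(x,\delta)\subset O'. \tag{3.6}
$$

*Proof.* Put $A_t=I+tD^2w=(1-t)I+tD^2u$. Define a nonnegative matrix field $R$ by
$$
R:B=n(n-1)\int_0^1(1-t)\,\mathcal D\big(B,\nabla w\otimes\nabla w,A_t[n-2]\big)\,dt. \tag{3.7}
$$
Taylor's formula gives
$$
\det D^2u=1+\Delta w+n(n-1)\int_0^1(1-t)\,\mathcal D\big(D^2w,D^2w,A_t[n-2]\big)\,dt .
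$$
Multiply by $\psi$, and use (2.2) twice to move the derivatives of one factor $D^2w$ onto $\psi$. One more application of (2.2) gives (3.5).

Since $(1-t)I\le A_t$, we have
$$
\operatorname{tr}R\lesssim\int_0^1\mathcal D(\nabla w\otimes\nabla w,A_t[n-1])\,dt .
$$
Take a cutoff $\xi$ equal to $1$ on $B(x,\delta)$ and supported in $B(x,2\delta)$. Apply (2.3) with $a=w-w(x)$ and $T=A_t[n-1]$. By (3.4), the right-hand side of (2.3) is $\lesssim(\omega^2+\omega)\delta^{n+2}$. This proves (3.6).

By (3.4) and (3.7), the fields $R$ have locally bounded mass in $O'$ as $\sigma\to0$. We fix a weak limit along a subsequence. Both (3.5) and (3.6) pass to the limit. ∎

Write $R_r=R*\theta_r$ and $\beta=2^{1-n}$. The next lemma shows that $R_r$ is almost invariant under the lattice.

**Lemma 3.4.** *Let $\delta\le r\le1$ and $k\in\Gamma$. If $B(y,r)$ and $B(y+k,r)$ are compactly contained in $O'$, then*
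$$
|R_r(y+k)-R_r(y)|\lesssim\delta^2(\delta/r)^\beta .
$$

*Proof.* Put $\tau=\delta/r$ and $\xi=\theta_r(\cdot-y)$. Define
$$
\tilde w=w(\cdot+k),\qquad\tilde u=P+\tilde w,\qquad z=\tilde w-w,\qquad W=\tilde w+w,
$$
and
$$
A=D^2u+D^2\tilde u=2I+D^2W,\qquad\hat A=I+A .
$$
As in (3.4), covering by balls of radius $\delta$ gives $\int_{B(y,r)}\det\hat A\lesssim r^n$.

Call a matrix field *dominated* if it is a difference of two nonnegative fields that are at most $C\hat A$. Bounded fields are dominated, and so are $D^2w$, $D^2z$, $D^2W$ and $A_t$. A mixed discriminant of dominated fields is bounded by $C\det\hat A$.

The functions $w,z,W$ are $O(\delta^2)$, and their gradients are $O(\delta)$. So for $a,b\in\{w,z,W\}$ and any list $T$ of dominated Hessians, Lemma 2.1 gives
$$
\int\xi\,\mathcal D(\nabla a\otimes\nabla a,D^2b,T)=\int\xi\,\mathcal D(\nabla a\odot\nabla b,D^2a,T)+O(\delta^2\tau). \tag{3.8}
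$$

*Step 1: the energy of $z$.* For $0\le j\le n-1$, let
$$
E_j=\int\xi\,\mathcal D\big(\nabla z\otimes\nabla z,A[n-1-j],I[j]\big).
$$
Put $B_t=(1-t)D^2u+tD^2\tilde u$. Then $\min(t,1-t)A\le B_t\le A$, and
$$
n\int_0^1\mathcal D(D^2z,B_t[n-1])\,dt=\det D^2\tilde u-\det D^2u .
$$
Applying (2.3) with $a=z$ and $T=B_t[n-1]$, and integrating in $t$, we get
$$
E_0\lesssim\frac{\delta^4}{r^2}+\Big|\int\xi z\,(\det D^2\tilde u-\det D^2u)\Big| .
$$
Because $k\in\Gamma$, the unmollified functions satisfy $|\mathcal M\tilde u-\mathcal Mu|\le2\gamma\delta^2\nu$. So, as $\sigma\to0$, the last term converges to a number $\lesssim\delta^4$. Thus $E_0\lesssim\delta^2\tau^2$ for small $\sigma$.

*Step 2: replacing $A$ by $I$.* We follow [3]. For $j\le n-2$, let $T_j=(A[n-2-j],I[j])$. From $2I=A-D^2W$ and (3.8),
$$
2E_{j+1}=E_j-\int\xi\,\mathcal D(\nabla z\odot\nabla W,D^2z,T_j)+O(\delta^2\tau).
$$
Here $D^2z=D^2\tilde u-D^2u$, and both Hessians lie between $0$ and $A$. By (2.1), the integral is at most
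$$
2E_j^{1/2}\Big(\int\xi\,\mathcal D(\nabla W\otimes\nabla W,A,T_j)\Big)^{1/2}\lesssim\delta E_j^{1/2}.
$$
By induction, $E_j\lesssim\delta^2\tau^{2^{1-j}}$. Expanding $\hat A=I+A$, we obtain
$$
\int\xi\,\mathcal D(\nabla z\otimes\nabla z,\hat A[n-1])\lesssim\delta^2\tau^{2\beta}.
$$
With (2.1), this gives, for $a\in\{w,W\}$ and any list $T$ of dominated fields,
$$
\Big|\int\xi\,\mathcal D(\nabla a\odot\nabla z,T)\Big|\lesssim\delta^2\tau^\beta. \tag{3.9}
$$

*Step 3: comparison of the two averages.* The field $R(\cdot+k)$ is given by (3.7) with $\tilde w$ in place of $w$. Fix a constant matrix $B$ with $|B|\le1$. Put $\tilde A_t=A_t+tD^2z$, and note that
$$
\nabla\tilde w\otimes\nabla\tilde w-\nabla w\otimes\nabla w=\nabla W\odot\nabla z .
$$
Changing one entry at a time, we write the difference of the two integrands in (3.7) as
$$
\mathcal D\big(B,\nabla W\odot\nabla z,\tilde A_t[n-2]\big)+t\sum_{i=0}^{n-3}\mathcal D\big(\nabla w\otimes\nabla w,D^2z,B,A_t[i],\tilde A_t[n-3-i]\big).
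$$
Integrate against $\xi$. The first term is controlled by (3.9). Each of the others is controlled by (3.8), with $a=w$ and $b=z$, followed by (3.9). Finally let $\sigma\to0$. ∎

**Lemma 3.5.** *Let $s\ge\delta$ and $B(x_0,6s)\subset O'\cap B_{3/4}$. Let $F$ be a matrix field supported in $B(x_0,2s)$, with*
$$
\int F=0,\qquad|F|+s|\nabla F|\lesssim s^{-n}.
$$
*Then*
$$
\Big|\int F:dR\Big|\lesssim\omega^{1/2}\delta^2(\delta/s)^{\beta/4}.
$$

*Proof.* By (3.6), the integral is $\lesssim\omega\delta^2$. We prove a second bound. Take $r=(\delta s)^{1/2}$. Since $|F-F*\theta_r|\lesssim rs^{-n-1}$ and $\int F=0$,
$$
\int F:dR=\int F(y):\big(R_r(y)-R_r(x_0)\big)\,dy+O(\delta^2r/s).
$$
By (3.6), $|\nabla R_r|\lesssim\delta^2/r$ in $B(x_0,3s)$. Every $y$ lies within $\gamma\delta$ of a point of $x_0+\Gamma$. Hence Lemma 3.4 gives
$$
|R_r(y)-R_r(x_0)|\lesssim\delta^2(\delta/r)^\beta\qquad\text{for }y\in B(x_0,2s).
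$$
So the integral is also $\lesssim\delta^2(\delta/s)^{\beta/2}$. Take the geometric mean of the two bounds. ∎

**Proof of Theorem 3.1.** Let $G(x,y)$ be the fundamental solution of $-\Delta$ in the interior case. In the boundary case, let it be the Green function of $\{y_n>0\}$, extended oddly in $x_n$. Fix $\zeta\in C_c^\infty(B_{2/3})$ with $\zeta=1$ on $B_{1/2}$, and set
$$
v(x)=\int_Ow(y)\big(2\nabla\zeta(y)\cdot\nabla_yG(x,y)+G(x,y)\Delta\zeta(y)\big)\,dy .
$$
This function is harmonic in $B_{1/2}$ and is $O(\delta^2)$ in $B_{1/3}$. In the boundary case it is odd in $x_n$. We claim that
$$
|w(x_0)-v(x_0)|\lesssim(\omega^{1/2}+\gamma)\,\delta^2\qquad\text{for }x_0\in O\cap B_{1/4}. \tag{3.10}
$$
Together with Lemma 3.2, this proves the theorem.

Let $d=(x_0)_n$ in the boundary case and $d=1/4$ in the interior case. If $d<100\delta$, then (3.10) follows from (3.2) and $|v(x_0)|\lesssim d\delta^2$. So assume that $d\ge100\delta$.

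*The test function.* Let $\psi(y)=\int\theta_\delta(x-x_0)G(x,y)\,dx$. Then $-\Delta\psi=\theta_\delta(\cdot-x_0)$ in $O$, and $\psi=G(x_0,\cdot)$ in $O\setminus B(x_0,\delta)$. Write $\rho=\delta+|y-x_0|$. The explicit form of $G$ gives, for $y\in O$ and $1\le j\le3$,
$$
|\psi|\lesssim\rho^{1-n},\qquad|D^j\psi|\lesssim\rho^{2-n-j}\min(1,d/\rho). \tag{3.11}
$$
In the boundary case we also have $|\psi|\lesssim d\,y_n\rho^{-n}$ for $y_n\le d/2$.

In the interior case put $\chi=1$. In the boundary case let $\chi$ be a smooth function of $y_n/\delta$, equal to $0$ for $y_n\le10\delta$ and to $1$ for $y_n\ge20\delta$. We test (3.5) with $\Psi=\chi\zeta\psi$.

In the layer $S=\{10\delta\le y_n\le20\delta\}$, which is absent in the interior case,
$$
|D^j(\zeta\psi)|+|D^j\Psi|\lesssim\delta^{1-j}d\rho^{-n}\quad(0\le j\le3),\qquad\int_{\{0<y_n<30\delta\}}d\rho^{-n}\,dy\lesssim\delta. \tag{3.12}
$$
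The majorants used below vary by bounded factors on balls of radius $\delta$. We may therefore integrate them against $\nu$ and $|R|$ by means of Lemma 2.2 and (3.6).

*The left-hand side of (3.5).* By (3.11) and (3.12),
$$
\int|\Psi|\,d\nu\lesssim1,\qquad\int\sup_{B(y,\delta)}|D^3\Psi|\,dy\lesssim\delta^{-1}.
$$
So Lemma 2.2 gives
$$
\Big|\int\Psi\,d(\mathcal Mu-dx)\Big|\lesssim\gamma\delta^2+(\gamma\delta)^3\delta^{-1}\lesssim\gamma\delta^2. \tag{3.13}
$$

*The linear term.* We have
$$
\Delta\Psi=-\theta_\delta(\cdot-x_0)+\chi\,(2\nabla\zeta\cdot\nabla\psi+\psi\Delta\zeta)+\big(2\nabla\chi\cdot\nabla(\zeta\psi)+\zeta\psi\,\Delta\chi\big).
$$
Integrate against $w$. By (3.1), the first term gives $-w(x_0)+O(\omega\delta^2)$. The second gives $v(x_0)+O(\delta^3)$. The third is supported in $S$, and gives $O(\omega\delta^2)$ by (3.2) and (3.12). Since $\delta\le\gamma$,
$$
\int w\,\Delta\Psi=v(x_0)-w(x_0)+O\big((\omega+\gamma)\delta^2\big). \tag{3.14}
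$$

*The term containing $R$.* Let $s_k=2^k\delta$, and choose $m$ with $d/40<s_m\le d/20$. Let $\phi_k$ be a standard cutoff equal to $1$ on $B(x_0,s_k)$ and supported in $B(x_0,2s_k)$, and put $\phi_{-1}=0$. Since $\Psi=\psi$ on the support of $\phi_m$,
$$
D^2\Psi=\sum_{k=0}^mF_k+F_\infty,\qquad F_k=\nabla\big((\phi_k-\phi_{k-1})\nabla\psi\big),\qquad F_\infty=\nabla\big((1-\phi_m)\nabla\Psi\big).
$$
By (3.11), each $F_k$ satisfies the hypotheses of Lemma 3.5 with $s=s_k$. Also
$$
|F_\infty|\lesssim d\rho^{-n-1}\mathbf 1_{\{\rho\ge d/40\}}+\delta^{-1}d\rho^{-n}\mathbf 1_S+1 ,
$$
and this majorant has bounded integral over $B_1$. Therefore
$$
\Big|\int D^2\Psi:dR\Big|\lesssim\omega^{1/2}\delta^2\sum_{k\ge0}2^{-k\beta/4}+\omega\delta^2\lesssim\omega^{1/2}\delta^2. \tag{3.15}
$$
Inserting (3.13)–(3.15) into (3.5) gives (3.10). ∎

## 4 Schauder estimates at large scales

**Proof of Theorem 1.2.** We choose constants $\vartheta$, $\gamma$, $K$ and $\eta_0$, in this order. Put $r_k=\vartheta^k$, and let $m\ge0$ be the first index with $\eta r_m^{2+\alpha}<\varepsilon^2$.

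We construct quadratic polynomials $P_1,\dots,P_m$ with $\det D^2P_k=\det D^2P_0$ and
$$
\|u-P_k\|_{L^\infty(O\cap B_{r_k})}\le K\eta r_k^{2+\alpha},\qquad\|P_k-P_{k-1}\|_{L^\infty(B_{r_{k-1}})}\le CK\eta r_{k-1}^{2+\alpha}. \tag{4.1}
$$
In the boundary case they will have the form
$$
P_k=P_0+x_n(b_k+a_k\cdot x)-b_kq(x'). \tag{4.2}
$$
The first inequality in (4.1) holds for $k=0$. Suppose that $P_0,\dots,P_k$ have been found and that $k<m$.

By (4.1), the coefficients of $P_k-P_0$ are $O(K\eta)$. For small $\eta_0$ we thus have $(2\Lambda)^{-1}I\le D^2P_k\le2\Lambda I$ and $|a_k|,|b_k|\le1$. In the boundary case, (4.2) then gives
$$
|u-P_k|\le4\eta|x|^{2+\alpha}\qquad\text{on }\partial O\cap B_1. \tag{4.3}
$$

Put $r=r_k$ and $\delta^2=K\eta r^\alpha$, and consider $r^{-2}u(rx)$ in $B_1\cap r^{-1}O$. We check the hypotheses of Theorem 3.1.

- Since $k<m$, the rescaled measure is periodic at scale $\varepsilon/r\le\delta/\sqrt K$.
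- The relative error in the equation is at most $\delta^2/K$.
- The height of the rescaled boundary is at most $2\delta^2/K$.
- By (4.3), the error in the boundary values is at most $4\delta^2/K$.

So Theorem 3.1 applies, with $2\Lambda$ in place of $\Lambda$, provided that $K=4\gamma^{-2}$ and $K\eta_0\le\gamma^2$. Let $v$ be the function it provides, and let $\pi$ be the second-order Taylor polynomial of $v$ at $0$.

The coefficients of $\pi$ are $O(\delta^2)$, and $(D^2P_k)^{-1}:D^2\pi=0$. Moreover $|v-\pi|\le C_1\delta^2|x|^3$ in $B_{c/2}$, where $C_1$ depends only on $n$ and $\Lambda$. In the boundary case $\pi=x_n(b+a\cdot x)$. In the interior case put $b=0$ and $q=0$. Define
$$
P_{k+1}(x)=P_k(x)+r^2\pi(x/r)-rb\,q(x')+t\,x_n^2 .
$$
The determinant of $D^2P_{k+1}$ is an affine function of $t$, with slope bounded below. At $t=0$ it differs from $\det D^2P_0$ by $O(\delta^4+\eta\delta^2)$. We can therefore make the two determinants equal with $|t|\le C(\delta^2+\eta)\delta^2$.

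The form (4.2) is preserved, and the second inequality in (4.1) holds for $k+1$. In $O\cap B_{\vartheta r}$,
$$
|u-P_{k+1}|\le\big(\kappa+C_1\vartheta^3+C(\delta^2+\eta)\big)\,\delta^2r^2 .
$$
Choose $\vartheta<c/2$ with $C_1\vartheta^3\le\vartheta^{2+\alpha}/3$. Take $\kappa=\vartheta^{2+\alpha}/3$, which fixes $\gamma$ and $K$. Then take $\eta_0$ so small that $C(K+1)\eta_0\le\vartheta^{2+\alpha}/3$. This closes the induction.

Let $P=P_m$. For $j\ge k$, the second inequality in (4.1) gives $|P_{j+1}-P_j|\le C\eta r_j^\alpha r_k^2$ on $B_{r_k}$. Summing over $j$, we obtain
$$
|u-P|\le C\eta r_k^{2+\alpha}\qquad\text{in }O\cap B_{r_k},\quad0\le k\le m.
$$
Since $\eta r_m^{2+\alpha}<\varepsilon^2$, this is (1.5). The other assertions follow from (4.1) and (4.3). ∎

**Proof of Theorem 1.1(i).** By (C), $u_0$ is bounded in $C^{2,\alpha}(\overline\Omega)$ and $D^2u_0\ge cI$.

We also have $\|u_\varepsilon-u_0\|_{L^\infty}\to0$ as $\varepsilon\to0$, uniformly over the data. Indeed, along any sequence of data, the functions $\bar f$ and $g$ have uniformly convergent subsequences. Freezing the slow variable in each cell shows that $f(x,x/\varepsilon)\mu_\varepsilon-\bar f\,dx$ tends weakly to $0$. Stability and comparison then give the claim.

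By (2.4), $u_\varepsilon$ is bounded for all $\varepsilon\le1$. It therefore suffices to treat $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small.

*Boundary points.* Let $z\in\partial\Omega$. Take $\nu=f(z,\cdot/\varepsilon)\mu_\varepsilon$, and let $P_0$ be the second-order Taylor polynomial of $u_0$ at $z$. Rescale $B(z,r_0)$ to $B_1$. If $\|u_\varepsilon-u_0\|_{L^\infty}\le r_0^{2+\alpha}$, the hypotheses of Theorem 1.2 hold with $\eta=Cr_0^\alpha$. Fix $r_0$ so that $\eta\le\eta_0$. We obtain a polynomial $P_z$ with $\det D^2P_z=\bar f(z)$ and
$$
|u_\varepsilon-P_z|\le C\big(|x-z|^{2+\alpha}+\varepsilon^2\big)\ \text{ in }\overline\Omega,\qquad|u_\varepsilon-P_z|\le C|x-z|^{2+\alpha}\ \text{ on }\partial\Omega. \tag{4.4}
$$
Outside $B(z,r_0)$ these bounds hold because both functions are bounded.

*Interior points.* Let $x_0\in\Omega$, let $z$ be a nearest boundary point, and put $d=|x_0-z|$. Let $d_0$ be a small constant. There are three cases.

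- If $d\ge d_0$, repeat the preceding argument in $B(x_0,d_0)$, using the interior case of Theorem 1.2.
- If $d<d_0$ and $d^{2+\alpha}\le\varepsilon^2$, then (4.4) gives (1.3) with $P=P_z$.
- If $d<d_0$ and $d^{2+\alpha}>\varepsilon^2$, take $P_0=P_z+t|x-x_0|^2$, where $|t|\le Cd^\alpha$ is chosen so that $\det D^2P_0=\bar f(x_0)$.

In the third case, (4.4) shows that Theorem 1.2 applies in the rescaled ball $B(x_0,d)$, with $\eta=Cd^\alpha\le\eta_0$. It gives (1.3) in that ball, together with
$$
|P-P_z|\le Cd^\alpha\big(d^2+|x-x_0|^2\big)\qquad\text{in }\mathbb R^n .
$$
Outside the ball, (1.3) follows from this bound and (4.4). ∎

## 5 Uniform bounds on the Hessian

**Proof of Theorem 1.1(ii).** By (C), we may assume that $\varepsilon$ is small. Since $\det D^2u_\varepsilon\ge\lambda$, it suffices to prove the upper bound.

Given $x_0\in\overline\Omega$, let $P$ be as in (1.3). Let $\ell$ be the tangent plane of $P$ at $x_0$, and put $M=D^2P$. Set
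$$
v(y)=\varepsilon^{-2}(u_\varepsilon-\ell)(x_0+\varepsilon y),\qquad y\in\Omega_\varepsilon=\varepsilon^{-1}(\Omega-x_0).
$$
Then $\det D^2v$ lies between $\lambda$ and $\lambda^{-1}$ and has bounded $C^\alpha$ seminorm. Moreover
$$
|v-\tfrac12y\cdot My|\le C\big(1+\varepsilon^\alpha|y|^{2+\alpha}\big). \tag{5.1}
$$

*Points near the boundary.* Let $x_0\in\partial\Omega$, with inner normal $e_n$. Fix a large $L$, and put $O=\Omega_\varepsilon\cap B_L$. On $\partial\Omega_\varepsilon\cap B_L$, (4.4) gives
$$
v=\tfrac12y\cdot My+O(\varepsilon^\alpha|y|^{2+\alpha}),\qquad0\le y_n\le C\varepsilon|y|^2 .
$$
Together with (5.1), this shows that $v\ge c|y|^2$ on all of $\partial O$ when $\varepsilon$ is small.

For large $N$, the function $c|y'|^2+N(y_n^2-Ly_n)$ is then a lower barrier for $v$ in $O$. Since also $v(e_n)\le C$, the tangent plane of $v$ at $0$ is $by_n$, with $|b|\le C$.

It follows that $v-by_n$ satisfies the hypotheses of (D) in $O$, with constants independent of $\varepsilon$. On the curved part of the boundary, the term $by_n$ is $O(\varepsilon|y|^2)$. On the spherical part we take $\rho$ so small that $|b|\rho\le cL^2/2$.

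Thus $v$ is within $C|y|^{2+\alpha}$ of a uniformly convex quadratic polynomial near $0$. After rescaling, (B) applies in $B(se_n,s)$ for all $s\le s_0$, where $s_0$ is a small constant. It gives $|D^2v(se_n)|\le C$. This proves (1.4) at all points within distance $s_0\varepsilon$ of $\partial\Omega$.

*The remaining points.* Suppose that, for a sequence of data with $\varepsilon_j\to0$, we have
$$
|D^2u_{\varepsilon_j}(x_j)|\to\infty,\qquad\operatorname{dist}(x_j,\partial\Omega)\ge s_0\varepsilon_j .
$$
By (5.1), the corresponding functions $v_j$ converge along a subsequence to a convex function $v$. It is defined on $\mathbb R^n$ or on a half-space containing $B_{s_0}$. It satisfies $\lambda\le\det D^2v\le\lambda^{-1}$ and grows quadratically.

Extend $v$ to the closure of its domain by lower semicontinuity. The contact set of $v$ with a supporting plane at $0$ is compact and convex. If it were not $\{0\}$, then by (B) all its extreme points would lie on the boundary of the half-space. This is impossible, because the set contains $0$.

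So $v$ has a compactly contained section at $0$. The same is true of $v_j$, uniformly for large $j$. Now (B) bounds $D^2v_j(0)$, a contradiction. ∎

## 6 The Liouville theorem in a half-space

**Proof of Theorem 1.3.** After a rigid motion and the subtraction of an affine function, $H=\{x_n>0\}$ and $p$ is a positive definite quadratic form. The measure $\mu$ remains periodic with mean density $1$.

*Step 1: a lower bound.* Let $u$ solve (1.6), with $u\le C(1+|x|^2)$. We claim that
$$
u\ge c|x|^2-C. \tag{6.1}
$$
For this step we may subtract a supporting plane and assume that $u\ge0$.

Let $h$ be large and suppose that $u(x)\le h$. Then $u\le h$ on the convex hull of $x$ and $H\cap B_{c\sqrt h}$. The John ellipsoid $E$ of this hull has semiaxes at least $c\sqrt h$, and $|E|\ge c|x|h^{(n-1)/2}$.

Let $\frac12E$ be the concentric ellipsoid of half the size. Periodicity gives $\mu(\frac12E)\ge c|E|$. On the other hand, $0\le u\le h$ on $E$ gives $\mathcal Mu(\frac12E)\le Ch^n/|E|$. Hence $|x|^2\le Ch$, which proves (6.1).

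*Step 2: classification.* Let $u_R(x)=R^{-2}u(Rx)$. These functions are locally bounded as $R\to\infty$, and they equal $p$ on $\partial H$. They are also equicontinuous at $\partial H$, as we now check.

From above, equicontinuity follows from convexity on vertical segments. From below, let $\ell_z$ be the tangent plane of $p$ at $z\in\partial H$, extended constantly in $x_n$. By (6.1), $u_R\ge\ell_z$ on the boundary of a large half-ball, locally uniformly in $z$. So (2.4) gives $u_R\ge\ell_z-Cx_n^{1/n}$ there.

Along a sequence $R\to\infty$, therefore, $u_R\to U$ locally uniformly in $\overline H$. The limit satisfies $\mathcal MU=dx$, $U=p$ on $\partial H$, and $c|x|^2\le U\le C|x|^2$. By (A), $U$ is a quadratic polynomial.

Apply Theorem 1.2 to $u_R$, with $P_0=U$, $\varphi=0$, $\varepsilon=\sqrt n/R$ and $\eta=\eta_0$. Scaling back, we obtain quadratic polynomials $Q_R$ with uniformly positive Hessians, with $\det D^2Q_R=1$, and with
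$$
|u-Q_R|\le C\big(R^{-\alpha}|x|^{2+\alpha}+1\big)\qquad\text{in }H\cap B_R .
$$
On $\partial H$, the quadratic polynomial $p-Q_R$ is $O(|x|^{2+\alpha})$ at $0$, so it vanishes. Thus $Q_R\in\mathcal Q$.

The polynomials $Q_R$ are bounded on $H\cap B_1$. So a subsequence converges to some $Q\in\mathcal Q$, and $|u-Q|\le C$ in $H$.

*Step 3: existence.* Given $Q\in\mathcal Q$, solve $\mathcal Mu^R=\mu$ in the ball $B(Re_n,R)$, with boundary values $Q$. Comparison with the solution $Q+\chi$ from (E) gives $|u^R-Q|\le2\|\chi\|_{L^\infty}$.

The argument for (3.3), with $\delta$ a fixed constant, then gives
$$
|u^R-Q|\le C\operatorname{dist}\big(x,\partial B(Re_n,R)\big)^{1/n},
$$
uniformly for large $R$. A subsequence converges to a solution of (1.6) with $u-Q$ bounded.

*Step 4: uniqueness.* We first note that if $\mathcal Mu_1=\mathcal Mu_2=\mu$, then
$$
\mathcal M\big((1-t)u_1+tu_2\big)\ge\mu\qquad\text{for }0\le t\le1 .
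$$
For continuous densities, this follows from the concavity of $\det^{1/n}$ at the points of twice differentiability. In general, mollify $\mu$, solve on a ball with the boundary values of $u_1$ and of $u_2$, and pass to the limit by stability.

Let $u$ and $u'$ solve (1.6), with $u-Q$ and $u'-Q$ bounded. Choose $a,b>0$ so that
$$
\tilde Q=Q-a|x'|^2+bx_n^2
$$
is convex with $\det D^2\tilde Q=1$. Let $\tilde u=\tilde Q+\tilde\chi$ be given by (E), normalized so that $\tilde\chi\le0$. Put
$$
v=(1-t)u+t(\tilde u-2bLx_n).
$$
Then $\mathcal Mv\ge\mu$, and $v\le u'$ on $\partial H$. Also
$$
v-u'\le C_0+t\big(-a|x'|^2+bx_n^2-2bLx_n\big)\qquad\text{in }H,
$$
where $C_0>0$ does not depend on $t$ or $L$.

Take $t=C_0/(bL^2)$, with $L$ large. Then $v\le u'$ on $\{x_n=L\}$. The same holds in the slab $\{0<x_n<L\}$ when $|x'|$ is large. By comparison, $v\le u'$ throughout the slab.

As $L\to\infty$, both $t$ and $tL$ tend to $0$, so $u\le u'$. By symmetry, $u=u'$. ∎

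## References

1. M. Avellaneda, F. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987), 803–847.
2. M. Avellaneda, F. Lin, Compactness methods in the theory of homogenization II: equations in non-divergence form, *Comm. Pure Appl. Math.* 42 (1989), 139–172.
3. Z. Błocki, Uniqueness and stability for the complex Monge–Ampère equation on compact Kähler manifolds, *Indiana Univ. Math. J.* 52 (2003), 1697–1701.
4. L. Caffarelli, A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity, *Ann. of Math.* 131 (1990), 129–134.
5. L. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge–Ampère equation, *Ann. of Math.* 131 (1990), 135–150.
6. L. Caffarelli, Y. Y. Li, A Liouville theorem for solutions of the Monge–Ampère equation with periodic data, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 21 (2004), 97–120.
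7. G. Cui, C. Gu, N. Q. Le, L. Wang, B. Zhou, Global Hölder estimates for linearized Monge–Ampère equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization, arXiv:2610.02071.
8. A. Figalli, *The Monge–Ampère Equation and Its Applications*, European Mathematical Society, 2017.
9. M. Goldman, M. Huesmann, F. Otto, Quantitative linearization results for the Monge–Ampère equation, *Comm. Pure Appl. Math.* 74 (2021), 2483–2560.
10. T. Iwaniec, On the concept of the weak Jacobian and Hessian, *Report Univ. Jyväskylä* 83 (2001), 181–205.
11. X. Jia, D. Li, Z. Li, Asymptotic behavior at infinity of solutions of Monge–Ampère equations in half spaces, arXiv:1808.02643.
12. T. Jin, Y. Y. Li, H. V. Tran, X. Tu, A Liouville theorem for convex functions with periodic Monge–Ampère measure, arXiv:2511.15021.
13. T. Jin, Y. Y. Li, H. V. Tran, X. Tu, Optimal convergence rates in homogenization of Monge–Ampère equations with periodic measures, arXiv:2610.03269.
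14. Y. Y. Li, S. Lu, Monge–Ampère equation with bounded periodic data, arXiv:1906.02800.
15. O. Savin, Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge–Ampère equation, *J. Amer. Math. Soc.* 26 (2013), 63–99.
16. O. Savin, A localization theorem and boundary regularity for a class of degenerate Monge–Ampère equations, *J. Differential Equations* 256 (2014), 327–388.
17. N. Trudinger, X.-J. Wang, Boundary regularity for the Monge–Ampère and affine maximal surface equations, *Ann. of Math.* 167 (2008), 993–1028.
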